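\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Spec}{\operatorname{Spec}}

\def\proof{\noindent{\bf Proof.}\,\,\,}
\def\qed{\hfill\vrule height4pt width4pt depth0pt\medskip}

\theoremstyle{change}
\newtheorem{claim}{\hskip-0.2cm}[section]

\begin{document}

\title{Special ramification loci and periods\\ on a general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $C$ be a general complex curve of genus $g\geq 1$, and $i\geq 0$ an integer.
Cumino, Esteves and Gatto proved that the two schemes of pairs of distinct points $(P,Q)$ defined by $h^0((g+i-1)Q-(i+1)P)\geq 1$ and by $h^0((g+i+1)Q-(i+1)P)\geq 2$ are finite and reduced, and found their degrees. We give a short proof of this theorem, which treats the two schemes at once and needs neither degenerations of $C$ nor corrections along the diagonal.
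\end{abstract}

\section{Introduction}\label{sec1}

Let $C$ be a general smooth complex projective curve of genus $g\geq 1$, and $\Delta$ the diagonal of $C^2:=C\times C$. Given an integer $i\geq 0$, set
\begin{align*}
D_i&:=\{(P,Q)\in C^2-\Delta\mid h^0(\cO_C((g+i-1)Q-(i+1)P))\geq 1\},\\
E_i&:=\{(P,Q)\in C^2-\Delta\mid h^0(\cO_C((g+i+1)Q-(i+1)P))\geq 2\}.
\end{align*}
Both are degeneracy loci of Wronski maps, and so carry scheme structures; see Subsection~\ref{wronski}. The purpose of this article is to give a simple proof of Theorem~\ref{main}, which says that these schemes are finite and reduced, with
\[
g(g-1)\Big((g+i\mp 1)^2(i+1)^2-(g\mp 1)^2\Big)
\]
points, the upper sign being for $D_i$ and the lower for $E_i$.

The count for $D_i$, when $g,i\geq 2$, goes back to Diaz \cite[Lemma~6.3]{Diaz}. He needed it for the class in $\overline{\mathcal M}_g$ of the divisor of curves with a Weierstrass point of type $g-1$. The full theorem is due to Cumino, Esteves and Gatto \cite[Thm.~5.6]{CEG}, who applied it in \cite{CEG2} to the companion divisor of type $g+1$, studied before by Cukierman \cite{Cuk}. Later, Lian \cite{Lian} counted pencils with moving ramification on a general curve, and Farkas \cite{Far} proved dimension theorems for a large class of loci of this kind, both using limit linear series. The proof in \cite{CEG} is the only one of the full theorem that we know of.

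That proof has two difficult parts. The first is reducedness. It rests on bounds for order sequences, obtained by an induction on the genus with limit linear series and by an argument with admissible covers and a theorem of Arbarello. The second is the diagonal. One Wronski map degenerates along all of $\Delta$, and the other at the Weierstrass points. To get around this, the authors introduce an auxiliary curve in $C^2$, decompose its ramification cycle, and compute local multiplicities on $\Delta$.

We replace the first part by a single fact, Lemma~\ref{key}: on a general curve, no nonzero holomorphic differential vanishes at all the zeros and poles of a nonconstant function of bounded degree. Together with the Residue Theorem, it shows that $D_i$ and $E_i$ have no nonzero tangent vectors.

We avoid the second part by changing the map of bundles. A function with a pole of order at most $b$ at $Q$, no other poles, and a zero of order at least $i+1$ at $P$ is determined by its differential. The differentials so obtained are the sections of $\w_C((b+1)Q-iP)$ that have no periods. So $D_i$ and $E_i$ are also degeneracy loci of period maps, whose target is the trivial bundle with fiber $H^1(C,\CC)$. Unlike the Wronski maps, \emph{the period maps have maximal rank at every point of $\Delta$}. Thus the Porteous formula gives the two numbers directly.

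The tools are not new. Lemma~\ref{key} is a logarithmic variant of the first-order argument of Arbarello and Cornalba \cite{AC} for pencils. Similar computations were made by Diaz \cite{Diaz2} for loci of Weierstrass points, and by Holmes and Schmitt \cite{HS} for double ramification loci. The residue computation in Proposition~\ref{rigid} is an explicit form of the usual description of the tangent spaces to $W^r_d$ \cite[Ch.~IV, \S4]{ACGH}. Describing Hurwitz spaces by the vanishing of periods is also well known; see \cite{BDG}, and see Benirschke \cite{Ben} for its use in computing cycle classes. Our contribution is to observe that this description removes the excess locus in the present problem, and that Lemma~\ref{key} supplies all the genericity required. No result of the works just mentioned is used in the proofs.

The article is organized as follows. Section~\ref{sec2} fixes the notation and the scheme structures. In Section~\ref{sec3} we prove that $D_i$ and $E_i$ are finite and reduced. In Section~\ref{sec4} we identify them with the degeneracy schemes of the period maps, and in Section~\ref{sec5} we compute their degrees.

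\section{Setup}\label{sec2}

\begin{claim}\label{notation}
{\rm ({\it Notation})
Curves are smooth, connected and projective over $\CC$. Let $C$ be a curve of genus $g$ with canonical bundle $\w$. We assume $g\geq 2$ until Theorem~\ref{main}, where the trivial case $g=1$ is dealt with. Fix $i\geq 0$ and $e\in\{g-1,g+1\}$, and put
\[
a:=i+1,\qquad b:=e+i,\qquad
X:=\begin{cases}D_i&\text{if }e=g-1,\\ E_i&\text{if }e=g+1.\end{cases}
\]
Note that $a,b\geq 1$. For distinct points $P,Q\in C$, consider the spaces of rational functions and of rational differentials
\[
F:=H^0(\cO_C(bQ-aP)),\qquad G:=H^0(\w(aP-bQ)).
\]
By Riemann--Roch,
\begin{equation}\label{RR}
\dim F-\dim G=e-g=\mp 1.
\end{equation}
So, for either value of $e$, the pair $(P,Q)$ lies in $X$ if and only if $F$ and $G$ are both nonzero.

A tangent vector $v$ to $C^2$ at $(P,Q)$ is a map $\Spec\CC[\eps]\to C^2$, where $\eps^2=0$. It gives two divisors $P_\eps$ and $Q_\eps$ on $C\times\Spec\CC[\eps]$. We say that an element of $F$ (resp.\ $G$) \emph{extends along $v$} if it is the reduction modulo $\eps$ of a global section of $\cO(bQ_\eps-aP_\eps)$ (resp.\ $\w(aP_\eps-bQ_\eps)$).}
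\end{claim}

\begin{claim}\label{deg}
{\rm ({\it Degeneracy schemes})
Let $\phi\colon\mathcal A\to\mathcal B$ be a map of vector bundles on $C^2$. Its \emph{degeneracy scheme} is the zero scheme of its maximal minors. We need two facts.

First, suppose that the rank of $\phi$ at a point $x$ is one less than the maximum, and that $v$ is tangent to the degeneracy scheme at $x$. Then \emph{every element of $\ker\phi(x)$ lifts to $\ker v^*\phi$}. Indeed, in suitable bases near $x$, the matrix of $\phi$ is the direct sum of an identity matrix and a single row or column $\phi'$ vanishing at $x$. The entries of $\phi'$ define the degeneracy scheme, so $v^*\phi'=0$.

Second, if $\operatorname{rk}\mathcal B=\operatorname{rk}\mathcal A+1$ and the degeneracy scheme is finite, then its class is $c_2(\mathcal B-\mathcal A)$. This is the Porteous formula \cite[Thm.~14.4]{Fu}.}
\end{claim}

\begin{claim}\label{wronski}
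{\rm ({\it Wronski maps})
Let $\pi\colon C^2\times C\to C^2$ be the projection. Let $\Delta_1$ and $\Delta_2$ be the divisors of triples $((P,Q),R)$ with $R=P$ and $R=Q$, respectively. We write $\w$ also for the pullback of $\w$ from the last factor. If a line bundle has degree greater than $2g-2$ on the fibers of $\pi$, then its $R^1\pi_*$ vanishes, and its direct image is a vector bundle whose formation commutes with base change.

The \emph{Wronski map} is the restriction map
\[
\rho\colon\pi_*\w(a\Delta_1)\longrightarrow\pi_*\big(\w(a\Delta_1)|_{b\Delta_2}\big),
\]
from a bundle of rank $g+i$ to one of rank $e+i$. It takes a section of $\w(aP)$ to its jet of order $b-1$ at $Q$, and is the map denoted $\rho_{i,b-1}$ in \cite{CEG}. Its kernel at $(P,Q)\notin\Delta$ is $G$, and the kernel of $v^*\rho$ is $H^0(\w(aP_\eps-bQ_\eps))$. By (\ref{RR}), the degeneracy scheme of $\rho$ on $C^2-\Delta$ has support $X$. As in \cite{CEG}, we give $X$ this scheme structure.}
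\end{claim}

\section{The general curve}\label{sec3}

\begin{claim}\label{key}{\bf Lemma.}
Fix an integer $N$, and let $C$ be a general curve of genus $g\geq 2$. Let $f$ be a nonconstant rational function on $C$ of degree at most $N$. If a holomorphic differential $\eta$ vanishes at every zero and every pole of $f$, then $\eta=0$.
\end{claim}

\proof
Let $\mathcal C\to S$ be a family over a smooth variety which contains every curve of genus $g$ and has surjective Kodaira--Spencer maps, for instance the universal curve with level-3 structure. For each sequence $m=(m_1,\dots,m_r)$ of nonzero integers with sum zero, let $H_m$ be the set of tuples $(s;x_1,\dots,x_r)$ such that the $x_j$ are distinct points of $\mathcal C_s$ and $\sum m_jx_j$ is principal. By semicontinuity, $H_m$ is locally closed in the $r$-fold fibered product of $\mathcal C$ over $S$. Partition it into finitely many smooth locally closed subvarieties. Only finitely many $m$ arise from functions of degree at most $N$. By generic smoothness \cite[Cor.~III.10.7]{Ha}, there is a dense open subset of $S$ over which all the corresponding subvarieties are smooth (possibly empty). We prove the lemma for $C=\mathcal C_s$ with $s$ in this subset.

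Write $\operatorname{div}f=\sum m_jx_j$, and let $\xi\in H^1(C,T_C)$ be any class. By the choice of $s$, there is a holomorphic arc in $H_m$ through $(s;x_1,\dots,x_r)$ whose image in $S$ has Kodaira--Spencer class $\xi$. It gives a deformation of $C$ over a disc with coordinate $t$, together with disjoint sections $\Sigma_j$ through the $x_j$, such that $\sum m_j\Sigma_j$ is principal on every fiber. After shrinking the disc, $f$ therefore extends to a meromorphic function $\tilde f$ on the total space, with divisor $\sum m_j\Sigma_j$.

Cover $C$ by charts $(t,z_\lambda)$ of the total space, in each of which $\bigcup\Sigma_j$ is either empty or given by $z_\lambda=0$. Let $\partial_\lambda$ be the vector field $\partial/\partial t$ of the chart. The cocycle $(\partial_\lambda-\partial_\mu)|_C$ represents $\xi$. In each chart $\tilde f$ is a unit times a power of $z_\lambda$, so the function
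\[
h_\lambda:=\big(\partial_\lambda\tilde f/\tilde f\big)\big|_C
\]
is holomorphic.

Now, $df/f$ has only simple poles, located at the $x_j$, where $\eta$ vanishes. So $q:=\eta\cdot df/f$ is a \emph{holomorphic} quadratic differential. Its contraction with $(\partial_\lambda-\partial_\mu)|_C$ is $h_\lambda\eta-h_\mu\eta$, a coboundary. Thus $\xi\cdot q=0$ in $H^1(C,\w)$. Since $\xi$ is arbitrary, Serre duality gives $q=0$. As $df\neq 0$, we get $\eta=0$.\qed

From now on, \emph{general} means that $C$ satisfies Lemma~\ref{key} with $N=g+i+1$. This is the only property of $C$ we use. It implies the same property with $i$ replaced by any smaller nonnegative integer.

\begin{claim}\label{rigid}{\bf Proposition.}
Let $C$ be general and $(P,Q)\in X$. Then:
\begin{enumerate}
\item One of the spaces $F$ and $G$ has dimension $1$, and the other has dimension~$2$.
\item Let $v$ be a tangent vector to $C^2$ at $(P,Q)$. If every element of $F$ extends along $v$, or every element of $G$ does, then $v=0$.
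\end{enumerate}
\end{claim}

\proof
Let $z$ and $w$ be local coordinates centered at $P$ and $Q$. For a holomorphic differential $\eta$, let $\eta(P)$ and $\eta(Q)$ be the values of $\eta/dz$ at $P$ and of $\eta/dw$ at $Q$.

Take nonzero $f\in F$ and $\theta\in G$. Then $\eta:=f\theta$ is a nonzero holomorphic differential. The function $f$ vanishes at $P$, so it is nonconstant. Its only pole is $Q$, and its degree is at most $b\leq g+i+1$. Since $\theta$ is regular away from $P$, the differential $\eta$ vanishes at every zero of $f$ other than $P$. By Lemma~\ref{key}, it cannot also vanish at both $P$ and $Q$. So the bilinear map
\begin{equation}\label{bilinear}
F\times G\longrightarrow\CC^2,\qquad (f,\theta)\longmapsto\big((f\theta)(P),(f\theta)(Q)\big),
\end{equation}
is injective in each variable when the other is fixed and nonzero. Hence $F$ and $G$ have dimension at most 2. Both are nonzero, so (\ref{RR}) yields Statement~1. It follows as well that (\ref{bilinear}) is surjective.

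For Statement 2, let $P_\eps$ and $Q_\eps$ be given by $z=\alpha\eps$ and $w=\beta\eps$. Let $f\in F$ and $\theta\in G$, and put $\eta:=f\theta$. Suppose $f$ has an extension $f+\eps f_1$. This is a regular function times $(z-\alpha\eps)^a$ near $P$, and a regular function times $(w-\beta\eps)^{-b}$ near $Q$. Expanding in $\eps$, we get
\[
f_1=-a\alpha\,\frac{f}{z}+O(z^a)\ \text{ at }P,\qquad
f_1=b\beta\,\frac{f}{w}+O(w^{-b})\ \text{ at }Q.
\]
The differential $f_1\theta$ is regular away from $P$ and $Q$, and has residues $-a\alpha\,\eta(P)$ and $b\beta\,\eta(Q)$ there. By the Residue Theorem,
\begin{equation}\label{res}
a\alpha\,\eta(P)=b\beta\,\eta(Q).
\end{equation}
If instead $\theta$ has an extension $\theta+\eps\theta_1$, then the exponents change sign, and the residues of $f\theta_1$ are $a\alpha\,\eta(P)$ and $-b\beta\,\eta(Q)$. So (\ref{res}) holds again. Under either hypothesis, then, (\ref{res}) holds for all $f$ and $\theta$. Since (\ref{bilinear}) is surjective and $a,b\neq 0$, we get $\alpha=\beta=0$.\qed

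\begin{claim}\label{reduced}{\bf Corollary.}
If $C$ is general, the scheme $X$ is finite and reduced.
\end{claim}

\proof
By Statement 1 of Proposition~\ref{rigid}, the rank of $\rho$ at each point of $X$ is one less than the maximum. So, by Subsection~\ref{deg}, every element of $G$ extends along any vector tangent to $X$. By Statement 2, all the Zariski tangent spaces of $X$ are zero.\qed

\begin{claim}\label{weier}{\bf Corollary.}
If $C$ is general, then, for every $Q\in C$,
\[
h^0(\cO_C((g-1)Q))=1\quad\text{and}\quad h^0(\cO_C((g+1)Q))=2.
\]
\end{claim}

\proof
The first number is at least 1, and the second is at least 2 by Riemann--Roch. If either were larger, then $D_0$ or $E_0$ would contain $(P,Q)$ for every $P\neq Q$. This contradicts Corollary~\ref{reduced} for $i=0$.\qed

\section{Period maps}\label{sec4}

\begin{claim}\label{period}
{\rm ({\it The period map})
Set
\[
\cV:=\pi_*\w\big((b+1)\Delta_2-i\Delta_1\big).
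\]
The line bundle on the right has degree $2g-1+e$ on the fibers of $\pi$. So $\cV$ is a vector bundle of rank $g+e$ on the whole of $C^2$, with fiber $H^0(\w((b+1)Q-iP))$ at $(P,Q)$.

A differential in this fiber is regular away from $Q$. So it has periods on $H_1(C-Q,\ZZ)=H_1(C,\ZZ)$, and it is the differential of a rational function if and only if they all vanish. Taking periods defines the \emph{period map}
\[
\Pi\colon\cV\longrightarrow H^1(C,\CC)\otimes\cO_{C^2}.
\]
Near any point $(P,Q)$ of $C^2$, on $\Delta$ or not, $\Pi$ is computed by integrating over $2g$ fixed cycles that avoid a neighborhood of $Q$. So $\Pi$ is holomorphic, and hence algebraic by GAGA.

The source of $\Pi$ has rank $2g-1$ if $e=g-1$, and $2g+1$ if $e=g+1$. Thus $\Pi$ has maximal rank at a point exactly when its kernel there has dimension 0 in the first case, and 1 in the second.}
\end{claim}

\begin{claim}\label{same}{\bf Proposition.}
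If $C$ is general, the degeneracy scheme $Y\subseteq C^2$ of $\Pi$ does not meet $\Delta$, and is equal to $X$.
\end{claim}

\proof
Since $b-i=e$, the fiber of $\cV$ at $(Q,Q)$ is $H^0(\w((e+1)Q))$. The exact differentials in it are the $df$ with $f\in H^0(\cO_C(eQ))$. By Corollary~\ref{weier}, they form a space of dimension 0 if $e=g-1$, and 1 if $e=g+1$. So $Y\cap\Delta=\emptyset$.

For $P\neq Q$, differentiation gives an isomorphism
\[
d\colon F\longrightarrow\ker\Pi(P,Q),
\]
whose inverse takes an exact differential to its primitive vanishing at $P$. Hence $Y$ and $X$ have the same points. Also, by Statement 1 of Proposition~\ref{rigid}, the rank of $\Pi$ at each of them is one less than the maximum.

As $X$ is reduced, it remains to show that any vector $v$ tangent to $Y$ at a point $(P,Q)$ is zero. Let $f\in F$. By Subsection~\ref{deg}, $df$ lifts to a section $df+\eps\sigma$ of $\w((b+1)Q_\eps-iP_\eps)$ with zero periods. Then $\sigma$ is exact as well. So $df+\eps\sigma$ has a primitive $f+\eps f_1$, and we may choose the constant in $f_1$ so that this primitive vanishes on $P_\eps$. Integrating term by term in the local coordinates $z-\alpha\eps$ and $w-\beta\eps$ that define $P_\eps$ and $Q_\eps$, we see that $f+\eps f_1$ is a section of $\cO(bQ_\eps-(i+1)P_\eps)$. Thus every element of $F$ extends along $v$, and $v=0$ by Proposition~\ref{rigid}.\qed

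\section{Special ramification classes}\label{sec5}

\begin{claim}\label{chern}{\bf Proposition.}
For any curve $C$ of genus $g\geq 2$,
\begin{align*}
\frac12\int_{C^2}c_1(\cV)^2&=(g-1)(ab-e)(gab+e^2),\\
\int_{C^2}\ch_2(\cV)&=(g-1)(ab-e)\,e.
\end{align*}
\end{claim}

\proof
Put $n:=b+1$. Let $K_1$ and $K_2$ be the pullbacks of $c_1(\w)$ from the two factors of $C^2$, and $\delta:=[\Delta]$. Omitting the integral signs, we have
\[
K_1^2=K_2^2=0,\qquad K_1K_2=(2g-2)^2,\qquad K_1\delta=K_2\delta=-\delta^2=2g-2.
\]

The bundle $\pi_*\w(\Delta_2)=H^0(\w)\otimes\cO_{C^2}$ is trivial. We pass from it to $\cV$ by raising the order of the pole along $\Delta_2$ from 1 to $n$, and then imposing $i$ zeros along $\Delta_1$, one step at a time. At every step the degree on the fibers exceeds $2g-2$, so $\pi_*$ preserves the exactness of the restriction sequence. The successive quotients are the line bundles
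\[
\w((k+1)\Delta_2)|_{\Delta_2}\quad(1\leq k\leq b),\qquad
\w(n\Delta_2-(\ell-1)\Delta_1)|_{\Delta_1}\quad(1\leq\ell\leq i).
\]
Identifying $\Delta_1$ and $\Delta_2$ with $C^2$ by $\pi$, their classes are $-kK_2$ and $\ell K_1+n\delta$. Therefore
\[
\ch(\cV)=g+\sum_{k=1}^{b}\exp(-kK_2)-\sum_{\ell=1}^{i}\exp(\ell K_1+n\delta).
\]
In particular, $-c_1(\cV)=\frac12aiK_1+\frac12bnK_2+in\delta$, and
\begin{align*}
\tfrac12c_1(\cV)^2&=(g-1)\,in\,\big((g-1)ab+ai+bn-in\big),\\
\ch_2(\cV)&=-\tfrac12\sum_{\ell=1}^{i}(\ell K_1+n\delta)^2=(g-1)\,in\,(n-a).
\end{align*}
To finish, use the identities $in=ab-e$, $n-a=e$ and $ai+bn-in=ab+e^2$, which follow from $a=i+1$ and $b=e+i$.\qed

\begin{claim}\label{main}{\bf Theorem.}
Fix an integer $i\geq 0$, and let $C$ be a general curve of genus $g\geq 1$. Then the schemes $D_i$ and $E_i$ are finite and reduced, and
\begin{align*}
\int_{C^2}[D_i]&=g(g-1)\Big((g+i-1)^2(i+1)^2-(g-1)^2\Big),\\
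\int_{C^2}[E_i]&=g(g-1)\Big((g+i+1)^2(i+1)^2-(g+1)^2\Big).
\end{align*}
\end{claim}

\proof
If $g=1$, the divisors defining $D_i$ and $E_i$ have degrees $-1$ and $1$. So both schemes are empty, in agreement with the formulas.

Let $g\geq 2$. By Corollary~\ref{reduced}, $X$ is finite and reduced. By Proposition~\ref{same}, it is the degeneracy scheme of $\Pi$ on all of $C^2$. Apply the Porteous formula to $\Pi$ if $e=g-1$, and to its transpose if $e=g+1$. The target of $\Pi$ being trivial, the class of $X$ is
\[
c_2(-\cV)=\tfrac12c_1(\cV)^2+\ch_2(\cV)\quad\text{or}\quad
c_2(\cV^\vee)=\tfrac12c_1(\cV)^2-\ch_2(\cV),
\]
respectively. In both cases the sign in front of $\ch_2(\cV)$ is $g-e$. So Proposition~\ref{chern} gives
\[
\int_{C^2}[X]=(g-1)(ab-e)\big(gab+e^2+(g-e)e\big)=g(g-1)(a^2b^2-e^2).
\]
For $e=g-1$ and $e=g+1$, these are the two stated formulas.\qed

\begin{thebibliography}{99}

\bibitem{AC} E. Arbarello and M. Cornalba, \emph{Su una congettura di Petri}, Comment. Math. Helv. {\bf 56} (1981), 1--38.

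\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves, I}, Springer, 1985.

\bibitem{Ben} F. Benirschke, \emph{Tautological classes of strata of exact differentials}, arXiv:2304.04064.

\bibitem{BDG} F. Benirschke, B. Dozier and S. Grushevsky, \emph{Equations of linear subvarieties of strata of differentials}, arXiv:2011.11664.

\bibitem{Cuk} F. Cukierman, \emph{Families of Weierstrass points}, Duke Math. J. {\bf 58} (1989), 317--346.

\bibitem{CEG} C. Cumino, E. Esteves and L. Gatto, \emph{Special ramification loci on the double product of a general curve}, Q. J. Math. {\bf 59} (2008), 163--187. Numbering as in arXiv:math/0701662.

\bibitem{CEG2} C. Cumino, E. Esteves and L. Gatto, \emph{Limits of special Weierstrass points}, arXiv:math/0701663.

\bibitem{Diaz} S. Diaz, \emph{Exceptional Weierstrass points and the divisor on moduli space that they define}, Mem. Amer. Math. Soc. {\bf 56} (1985), no.~327.

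\bibitem{Diaz2} S. Diaz, \emph{Tangent spaces in moduli via deformations with applications to Weierstrass points}, Duke Math. J. {\bf 51} (1984), 905--922.

\bibitem{Far} G. Farkas, \emph{Generalized de Jonqui\`eres divisors on generic curves}, arXiv:2210.07843.

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, Springer, 1984.

\bibitem{Ha} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{HS} D. Holmes and J. Schmitt, \emph{Infinitesimal structure of the pluricanonical double ramification locus}, arXiv:1909.11981.

\bibitem{Lian} C. Lian, \emph{Enumerating pencils with moving ramification on curves}, arXiv:1907.09087.

\end{thebibliography}

\end{document}
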